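\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\Ind{\operatorname{Ind}}

\begin{document}

\title[Base point classes and 2-torsion instanton invariants]
{Base point classes and \\ 2-torsion instanton invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, in the stable range, the effect of the Stiefel--Whitney classes $w_2$, $w_3$ of the base point fibration on the mod 2 instanton invariants of closed, simply connected 4-manifolds. The class $w_3$ annihilates Donaldson's invariants. It does not annihilate the 2-torsion invariants of Fintushel and Stern, and we give a formula for the result. It follows that these classes yield no new invariant surviving a connected sum with $S^2\times S^2$.
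\end{abstract}

\section{Introduction}

This paper determines how two torsion classes of the instanton moduli space act on the invariants of closed 4-manifolds.

C. T. C. Wall \cite{W} proved that closed, simply connected, smooth 4-manifolds with isomorphic intersection forms become diffeomorphic after connected sum with enough copies of $S^2\times S^2$. It is not known whether one copy is always enough. S. K. Donaldson's polynomial invariants cannot decide this, because they vanish on connected sums of two manifolds with $b^+>0$ \cite{poly}.

Torsion classes behave differently. Using a class $u_1$ of degree one from \cite{conn}, R. Fintushel and R. Stern \cite{FS} defined $\Z_2$-valued invariants of spin manifolds which can be non-zero after one stabilization. S. Akbulut, T. Mrowka and Y. Ruan \cite{AMR} extended $u_1$ to non-spin manifolds. H. Sasahira \cite{S1,S2} defined the corresponding invariants and proved a gluing formula for them.

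Two other torsion classes have since become important. They are the Stiefel--Whitney classes $w_2$, $w_3$ of the $SO(3)$-bundle $\bE$ given by evaluating gauge transformations at a point. K. A. Fr{\o}yshov \cite{Fr} used their action on mod 2 Floer homology to define homology cobordism invariants $q_2$, $q_3$. A. Daemi, X. Liu and M. Miller Eismeier \cite{DLM} proved that
\[
-b^+(W)\le q_3(Y')-q_3(Y)\le b^-(W)
\]
for cobordisms $W:Y\to Y'$ of homology spheres with no 2-torsion in $H_1(W)$. They also proved that $q_3$ is unbounded. The relevance of $w_3$ is that it is the Euler class of the obstruction bundle contributed by one positive direction of the intersection form.

For manifolds with boundary, S. Kang \cite{K} showed that one stabilization is not enough. In view of \cite{DLM}, it is natural to try to reach the closed case by inserting $w_2$ and $w_3$ in the invariants of Donaldson and Fintushel--Stern. We compute all the resulting invariants in the stable range:

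\begin{itemize}
\item An insertion of $w_2$ repeats one of the surfaces, and an insertion of $w_3$ gives zero unless $u_1$ is present (Theorem \ref{thm A}).
\item An insertion of $u_1w_3$ is given by the intersection form and the Donaldson invariant of the next lower charge (Theorem \ref{thm B}). It is non-zero for the $K3$ surface.
\end{itemize}

Consequently, on a connected sum of two manifolds with $b^+>0$, the only invariants of this kind which can be non-zero are those of Fintushel and Stern (Theorem \ref{thm C}).

These results fall well short of an answer to Wall's question. They rule out one natural approach to it, and Remark \ref{rm limits} lists what they leave open.

The proofs rest on one observation. If Donaldson's class $\mu([\Sigma])$ is represented by a theta divisor, then a holomorphic section on $\Sigma$ reduces $\bE$ to $SO(2)$ along the divisor. The description of $\mu$ by $\bar\partial$-operators and the method of counting ends at a single bubble are Donaldson's \cite{conn}. That method is also used in \cite{FS,AMR}.

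The paper is arranged as follows. In Section \ref{s def} we describe the theta divisors and define the invariants. In Section \ref{s main} we compute them. Section \ref{s sum} contains the application to connected sums.

\section{Invariants with base point classes}\label{s def}

Throughout, $X$ is a closed, oriented, simply connected, smooth 4-manifold with $b^+>1$ and intersection form $Q$. Let $E$ be the $SU(2)$-bundle with $c_2=k>0$, and let $M_k$ be its moduli space of instantons.

For a generic metric, each $M_j$ with $1\le j\le k$ is a smooth manifold of dimension $8j-3(1+b^+)$ consisting of irreducible connections. These connections remain irreducible on every non-empty open set \cite[Section 4.3]{DK}. The only flat connection is the trivial one, $\theta$.

For a connected open set $U$, let $\cB_U^*$ be the space of gauge equivalence classes of irreducible connections over $U$. A point $x\in U$ gives a real vector bundle $\bE_x\to\cB_U^*$ with fibre $\mathfrak{su}(E_x)$. Over $M_k$ its isomorphism class does not depend on $x$, and we write $w_2$, $w_3$ for its Stiefel--Whitney classes.

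\subsection{Theta divisors}

Let $\Sigma\subset X$ be a connected, oriented, closed surface with tubular neighborhood $\nu(\Sigma)$. Choose a complex structure on $\Sigma$ and a square root $K^{1/2}$ of its canonical bundle with no non-zero holomorphic sections. A connection $A$ over $\nu(\Sigma)$ gives an operator of index zero,
\[
\bar\partial_A:\Omega^0_\Sigma(E\otimes K^{1/2})\longrightarrow\Omega^{0,1}_\Sigma(E\otimes K^{1/2}),
\]
which is invertible for $A$ near $\theta$. The line bundle $\cL_\Sigma=(\det\Ind\bar\partial)^*$ over $\cB^*_{\nu(\Sigma)}$ has first Chern class $\mu([\Sigma])$ \cite[Chapter 5]{DK}.

Let $\epsilon$ be the complex symplectic form on $E$. By Stokes' theorem, the bilinear form
\[
(\phi,\psi)\longmapsto\int_\Sigma\epsilon(\phi,\bar\partial_A\psi)
\]
is symmetric. We perturb it by symmetric forms of finite rank which depend equivariantly on $A$ and vanish near $\theta$. The centre $\{\pm1\}$ acts trivially on bilinear forms, so such perturbations can be constructed by partitions of unity on $\cB^*_{\nu(\Sigma)}$.

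Denote the perturbed operator by $D_A$, and put
\[
V_\Sigma=\{\ [A]\ |\ \ker D_A\ne0\ \}.
\]
This is the zero set of the determinant section of $\cL_\Sigma$, and it avoids a neighborhood of $\theta$. Fix $x\in\Sigma$. Let $V_\Sigma^\circ\subset V_\Sigma$ be the subset where $\ker D_A$ is spanned by a single section $\psi$ with $\psi(x)\ne0$.

\begin{lemma}\label{lem generic}
Given countably many smooth maps from finite dimensional manifolds to $\cB^*_{\nu(\Sigma)}$, a generic perturbation has the following property. Each preimage of $V_\Sigma^\circ$ is a submanifold of codimension $2$, and each preimage of $V_\Sigma\setminus V_\Sigma^\circ$ is a union of submanifolds of codimension at least $6$.
\end{lemma}

\begin{proof}
Complex symmetric matrices of corank $r$ form a submanifold of real codimension $r(r+1)$. This is $2$ for $r=1$ and at least $6$ for $r\ge2$.

Suppose that $\ker D_A$ is spanned by $\psi$. For a symmetric perturbation $\dot D$, the section $\dot D\psi$ is arbitrary. Hence we can stay in the corank one stratum while moving $\psi(x)\in\C^2$ in any direction, and the condition $\psi(x)=0$ has codimension $4$ in that stratum. The Sard--Smale theorem completes the proof.
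\end{proof}

\begin{lemma}\label{lem split}
Over $V_\Sigma^\circ$ there is an isomorphism of real vector bundles
\[
\bE_x\cong\underline{\R}\oplus\cL_\Sigma .
\]
In particular, $w_3=0$ and $w_2\equiv\mu([\Sigma])\bmod 2$ on $V_\Sigma^\circ$.
\end{lemma}

\begin{proof}
Put $\ell=\ker D_A$. The centre acts on $\ell$ by $-1$, so $\ell^{2}$ is a line bundle over $V_\Sigma^\circ$. By symmetry, $\operatorname{coker}D_A=\ell^*$. Therefore $\cL_\Sigma=\ell^{-2}$.

Trivialize $K^{1/2}$ at $x$. Evaluation at $x$ then embeds $\ell$ in $E_x$. Thus $E_x=\ell\oplus\ell^{-1}$ and $\mathfrak{su}(E_x)=\R\oplus\ell^{-2}$.
\end{proof}

We write $\sigma(A)\in\mathfrak{su}(E_x)$ for the element acting by $i$ on $\ell$ and by $-i$ on $\ell^{\perp}$. It spans the trivial summand in Lemma \ref{lem split}.

\subsection{Definition of the invariants}

Let $z_1,\dots,z_d\in H_2(X;\Z)$ be represented by surfaces $\Sigma_1,\dots,\Sigma_d$ in general position. Choose their neighborhoods so that no three of the closures meet. Choose also $a+b$ small disjoint balls, disjoint from these closures.

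On each of the first $a$ balls, represent $w_2$ by the locus where two generic sections of $\bE$ are linearly dependent. This has a smooth stratum of codimension $2$ and a singular stratum of codimension $6$. On each of the other $b$ balls, represent $w_3$ by the zero set of a generic section of $\bE$.

We impose these conditions, and the conditions $V_{\Sigma_i}$, on instantons by restriction. We choose them successively so that all their intersections are transverse in all the $M_j$. Let $N_k(z;a,b)\subset M_k$ be the resulting cut-down space.

\begin{lemma}\label{lem compact}
Suppose that $d\ge2k+1$. If the formal dimension of $N_k(z;a,b)$ is at most $3$, then it is a compact smooth manifold contained in every $V_{\Sigma_i}^\circ$.
\end{lemma}

\begin{proof}
The singular strata and the sets $V_{\Sigma_i}\setminus V_{\Sigma_i}^\circ$ impose at least four further conditions, so they are avoided.

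Suppose that a sequence converges weakly to $A'\in M_{k-j}$ with $j\ge1$ bubble points, counted with multiplicity. Then $A'$ satisfies every condition whose closed neighborhood contains no bubble point.

If $A'=\theta$, at most $2k$ surfaces are affected. Hence $\theta\in V_{\Sigma_i}$ for some $i$, which is false. Otherwise, each bubble point removes conditions of total codimension at most $4$. Then $A'$ lies in a transverse intersection of dimension at most $3-8j+4j<0$, which is also impossible.
\end{proof}

Suppose that $X$ is spin. The Dirac operators coupled to $E$ then have a real index bundle, whose rank is congruent to $k$ modulo $2$. For even $k$ its determinant line descends to $M_k$. The first Stiefel--Whitney class of this line is $u_1$ \cite{conn,FS}.

\begin{definition}
Let $\varepsilon\in\{0,1\}$, where $\varepsilon=1$ is allowed only if $X$ is spin and $k$ is even. Assume that
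\[
2d+2a+3b+\varepsilon=\dim M_k,\qquad d\ge2k+1 .
\]
We define
\[
\Psi_k^{\varepsilon}(z_1,\dots,z_d;a,b)=\langle u_1^{\varepsilon},[N_k(z;a,b)]\rangle\in\Z_2 .
\]
\end{definition}

The inequality $d\ge2k+1$ is what we call the stable range. A one-parameter family of choices gives a cut-down space of dimension at most $2$, and the proof of Lemma \ref{lem compact} applies to it. Thus the usual cobordism argument \cite[Chapter 9]{DK} shows that $\Psi_k^\varepsilon$ is a diffeomorphism invariant, symmetric in the $z_i$.

When $a=b=0$, the invariant $\Psi^0_k$ is the mod $2$ reduction of Donaldson's invariant $q_k$, and $\Psi^1_k$ is the Fintushel--Stern invariant $q_{k,u_1}$. From now on the symbol $q$ refers only to these two invariants.

\section{Computation of the invariants}\label{s main}

\subsection{The classes $w_2$ and $w_3$}

\begin{theorem}\label{thm A}
In the stable range the following hold.
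\begin{enumerate}
\item If $a\ge1$, then
\[
\Psi_k^\varepsilon(z_1,\dots,z_d;a,b)=\Psi_k^\varepsilon(z_1,z_1,z_2,\dots,z_d;a-1,b).
\]
\item If $b\ge1$, then $\Psi_k^0(z_1,\dots,z_d;a,b)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The space $Z=N_k(z;a-1,b)$ has dimension $2+\varepsilon\le3$. By Lemma \ref{lem compact} it is a closed manifold contained in $V_{\Sigma_1}^\circ$. The two sides of the formula are $\langle u_1^\varepsilon w_2,[Z]\rangle$ and $\langle u_1^\varepsilon\mu(z_1),[Z]\rangle$. They agree by Lemma \ref{lem split}.

(2) The space $Z=N_k(z;a,b-1)$ is a closed 3-manifold contained in $V_{\Sigma_1}^\circ$. The invariant is $\langle w_3,[Z]\rangle$, which vanishes by Lemma \ref{lem split}.
\end{proof}

\subsection{The class $u_1w_3$}

For $\varepsilon=1$ the space $Z$ in the proof of (2) has dimension $4$. It is no longer compact, and its ends contribute.

\begin{theorem}\label{thm B}
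Let $X$ be spin, let $k$ be even and let $b\ge1$. In the stable range,
\[
\Psi_k^1(z_0,z_1,\dots,z_d;0,b)=\sum_{i=1}^{d}Q(z_0,z_i)\,\Psi^0_{k-1}(z_1,\dots,\widehat{z_i},\dots,z_d;0,b-1).
\]
\end{theorem}

Here $d+1\ge2k+1$, so the right hand side is also in the stable range. We prove the theorem by constructing a surface bounded by the cut-down moduli space and describing its ends.

Choose $x\in\Sigma_0$ and a ball $B\subset\nu(\Sigma_0)$ around $x$ whose closure misses the other closed neighborhoods. We may represent the last factor $w_3$ by a section $s$ of $\bE_x$ over $\cB_B^*$.

To see this, move the last ball to $B$ along a path which meets no surface neighborhood except $\nu(\Sigma_0)$. One bubble point can now remove conditions of codimension $5$. The family has dimension $2$, and $2-8j+4j+1<0$ for $j\ge1$. So it is still compact, and the invariant is unchanged.

Put
\[
N=N_k(z_1,\dots,z_d;0,b-1),\qquad C=N\cap V_{\Sigma_0}\cap s^{-1}(0).
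\]
Then $N$ has dimension $6$ and $C$ is a closed 1-manifold. The left hand side of the theorem is $\langle u_1,[C]\rangle$.

Let $D^i_A$ be the operator associated with $\Sigma_i$. Define $S\subset N$ to be the set of $[A]$ for which there is a section $\psi\ne0$ with
\begin{equation}\label{eq S}
D_A^0\psi=0,\qquad s(A)\psi(x)=i|s(A)|\,\psi(x).
\end{equation}
Here $|s|$ is the operator norm. The condition (\ref{eq S}) is closed, it depends only on the restriction to $\nu(\Sigma_0)$, and it has codimension $4$.

On $V^\circ_{\Sigma_0}$ the condition says that $s(A)\in\R_{\ge0}\,\sigma(A)$. Thus, for generic $s$, the set $S\cap V^\circ_{\Sigma_0}$ is a surface with boundary $C$. We also take $s$ generic for the moduli spaces of lower charge.

\begin{lemma}\label{lem ends}
Suppose that a sequence in $S$ converges weakly and bubbles. Then there is exactly one bubble point $p$, of multiplicity one. For some $i\ge1$, the point $p$ lies in $\overline{\nu(\Sigma_0)}\cap\overline{\nu(\Sigma_i)}$, and the limit connection belongs to the finite set
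\[
N_i'=N_{k-1}(z_1,\dots,\widehat{z_i},\dots,z_d;0,b-1).
\]
\end{lemma}

\begin{proof}
Since $S\subset V_{\Sigma_0}$, the limit $\theta$ is excluded as in Lemma \ref{lem compact}.

A bubble point removes conditions of codimension at most $4$, unless it lies in some $\overline{\nu(\Sigma_0)}\cap\overline{\nu(\Sigma_i)}$. There it removes codimension $6$. The condition (\ref{eq S}) can be removed only once. With $j$ bubble points, the limit therefore lies in a space of dimension at most
\[
2-8j+4j+2=4-4j.
\]
Hence $j=1$ and equality holds, which gives the statement.
\end{proof}

Fix $i$ and $A'\in N_i'$. By genericity, the operators $D^0_{A'}$ and $D^i_{A'}$ are invertible and $s(A')\ne0$.

Let $\Omega=\Delta_0\times\Delta_i$ be a slightly enlarged component of $\nu(\Sigma_0)\cap\nu(\Sigma_i)$. Here $\Delta_0$ is a disc normal to $\Sigma_0$ and $\Delta_i$ is a disc normal to $\Sigma_i$. We choose $\Omega$ disjoint from $B$ and from the supports of all the conditions defining $N_i'$.

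We use the standard description of the moduli space near a single bubble on a regular irreducible instanton \cite{conn}, \cite[Section 7.2]{DK}. The instantons near $\{A'\}\times\Omega$ are parametrized by a neighborhood of $A'$ in $M_{k-1}$, a centre $p\in\Omega$, a gluing parameter in $SO(3)$ and a small scale $\lambda$.

The conditions defining $N_i'$ are supported away from $\Omega$ and cut out $A'$ transversely. For small $\lambda$ they therefore determine the first parameter. Fixing a generic small $\lambda$, we obtain a family of instantons parametrized by
\[
\cT=\Delta_0\times\Delta_i\times SO(3).
\]
Over $\cT$, the operator $D^0_A$ is close to $D^0_{A'}$ when $p$ is near $\partial\Delta_0\times\Delta_i$, and so is invertible there. The same holds for $D^i_A$ near $\Delta_0\times\partial\Delta_i$. Hence $S\cap\cT$ is a closed 1-manifold in the interior of $\cT$.

\begin{lemma}\label{lem link}
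$\langle u_1,[S\cap\cT]\rangle=1$.
\end{lemma}

\begin{proof}
Let $t$ generate $H^1(SO(3);\Z_2)$. Let $L_\R$ be the real line bundle with $w_1(L_\R)=t$, and put $L=L_\R\otimes\C$. Then $c_1(L)\equiv t^2\bmod2$.

We fix the gauge away from the bubble by means of $A'$. The bundle $H$ of the standard instanton is then attached after tensoring with $L$, because the gluing parameter lifts to $SU(2)$ only up to sign. Let $E'$ be the bundle carrying $A'$. In $K$-theory, the universal bundle over $\cT\times X$ is $E'+\beta_p\otimes L$, where $\beta_p=H-\C^2$ is the Bott class supported near $p$.

By excision, the real Dirac index over $\cT$ is a trivial virtual bundle minus $L_\R$. Hence $u_1=t$ on $\cT$, as in \cite{conn}.

Integrating $\beta_p$ along $\Sigma_0$ gives a Bott class of the normal disc. So, again by excision,
\[
\Ind D^0=\pm\,\tau_0\otimes L,\qquad \Ind D^i=\pm\,\tau_i\otimes L,
\]
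where $\tau_0$ and $\tau_i$ are the Bott classes of $(\Delta_0,\partial\Delta_0)$ and $(\Delta_i,\partial\Delta_i)$. These are equalities of relative classes, with the boundary trivializations given by the invertible operators of $A'$.

Let $v_0$, $v_i$ be the generators of the relative mod $2$ cohomology of the two discs. Since $v_0^2=0$ and $t^4=0$, we have modulo $2$
\[
c(\pm\,\tau_0\otimes L)=\left(\frac{1+v_0+t^2}{1+t^2}\right)^{\pm1}=1+v_0+v_0t^2 .
\]
The same formula holds for $\tau_i$.

On $\cT$ the element $s(A)$ is close to the constant $s(A')\ne0$. Its negative eigenline is therefore a trivial line bundle. Let $\pi$ be the projection to this line. The condition (\ref{eq S}) says that the operator
\[
\psi\longmapsto(D_A^0\psi,\ \pi\psi(x)),
\]
which has index $-1$, has a kernel.

By the Porteous formula, the locus where this happens is dual to
\[
c_2(-\Ind D^0+\underline{\C})=v_0t^2.
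\]
The locus $V_{\Sigma_i}$ is dual to $c_1(-\Ind D^i)=v_i$. Therefore
\[
\langle u_1,[S\cap\cT]\rangle=\langle t\cdot v_0t^2\cdot v_i,[\cT,\partial\cT]\rangle=1 .
\qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem \ref{thm B}.}
By Lemma \ref{lem generic}, the set $F=N\cap(V_{\Sigma_0}\setminus V^\circ_{\Sigma_0})$ is discrete. The dimension count of Lemma \ref{lem ends} shows that it is compact, and hence finite. It is disjoint from $C$.

Remove from $S$ its intersections with small balls in $M_k$ around the points of $F$. Remove also the parts of the ends where the scale is less than $\lambda$. By Lemma \ref{lem ends}, what remains is a compact surface. Its boundary consists of three parts:
\begin{itemize}
\item the 1-manifold $C$;
\item circles contained in the small balls, on which $u_1$ vanishes;
\item one 1-manifold $S\cap\cT$ for each $i\ge1$, each $A'\in N_i'$ and each point of $\Sigma_0\cap\Sigma_i$.
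\end{itemize}
The class $u_1$ evaluates to zero on the whole boundary. By Lemma \ref{lem link},
\[
\langle u_1,[C]\rangle\equiv\sum_{i=1}^d\#(\Sigma_0\cap\Sigma_i)\cdot\#N_i'\pmod 2,
\]
which is the required formula. \qed

\vspace{2mm}

The two theorems together determine all the invariants.

\begin{corollary}\label{cor table}
By Theorem \ref{thm A} (1), every $\Psi_k^\varepsilon$ is equal to one with $a=0$. For $a=0$ we have
\[
\begin{array}{ll}
\Psi^0_k(z;0,0)=q_k(z)\bmod 2, & \Psi_k^0(z;0,b)=0\quad(b\ge1),\\[1mm]
\Psi^1_k(z;0,0)=q_{k,u_1}(z), & \Psi_k^1(z;0,b)=0\quad(b\ge2),
\end{array}
\]
and
\[
\Psi_k^1(z_0,\dots,z_d;0,1)=\sum_{i=1}^dQ(z_0,z_i)\,q_{k-1}(z_1,\dots,\widehat{z_i},\dots,z_d)\bmod 2 .
\]
\end{corollary}

\begin{proof}
Only the vanishing for $\varepsilon=1$ and $b\ge2$ needs comment. In that case every term on the right hand side of Theorem \ref{thm B} vanishes by Theorem \ref{thm A} (2).
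\end{proof}

The last invariant is not always zero. Let $Q^{(n)}(z_1,\dots,z_{2n})$ be the sum, over all partitions of the arguments into pairs, of the product of the intersection numbers of the pairs.

\begin{corollary}
For the $K3$ surface,
\[
\Psi_6^1(z_0,\dots,z_{15};0,1)=Q^{(8)}(z_0,\dots,z_{15})\bmod 2,
\]
and this form is not identically zero.
\end{corollary}

\begin{proof}
The $K3$ surface has $q_5=Q^{(7)}$ \cite{FM}. The sum in Corollary \ref{cor table} is then the expansion of $Q^{(8)}$ according to the partner of $z_0$. The form $Q$ is alternating and non-degenerate modulo $2$, of rank $22$. So $Q^{(8)}$ is odd on eight mutually orthogonal symplectic pairs.
\end{proof}

\section{Connected sums}\label{s sum}

\begin{theorem}\label{thm C}
Let $X=X_0\#X_1$ be simply connected with $b^+(X_0)>0$ and $b^+(X_1)>0$. In the stable range, $\Psi_k^\varepsilon(z;a,b)=0$ unless $\varepsilon=1$ and $b=0$. In that case it is a value of the Fintushel--Stern invariant $q_{k,u_1}$. In particular, if $X$ is not spin then all these invariants vanish.
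\end{theorem}

\begin{proof}
By Corollary \ref{cor table}, every invariant with $\varepsilon=0$ or $b\ge1$ is a linear combination of mod $2$ reductions of stable-range Donaldson invariants of $X$. These vanish by Donaldson's connected sum theorem \cite{poly}. The remaining case follows from Theorem \ref{thm A} (1).
\end{proof}

Take $X_1=S^2\times S^2$. If two such stabilized manifolds are not distinguished by the invariants of \cite{FS}, then they are not distinguished by any $\Psi_k^\varepsilon$.

\begin{remark}\label{rm limits}
Three cases are left open.

First, we have not shown that $q_{k,u_1}$ is determined by the intersection form.

Second, both proofs use at least one surface. They say nothing about evaluations of $w_2^aw_3^b$ alone. Such evaluations lie outside the stable range, and defining them would require a separate treatment of the trivial connection.

Third, we have not considered characteristic classes of higher degree of the real Dirac index, or refinements in generalized cohomology theories.
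\end{remark}

\end{document}
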